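# Polynomial-time Monte Carlo calculation for an imbalanced lattice Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin imbalance gives the attractive Fermi gas a sign problem. Sign quenching copes with it on small lattices, while the recent polynomial-time Monte Carlo algorithm for the Fermi-Hubbard model requires exact balance. We show that the imbalanced gas is controlled by one scale of the balanced gas, the modulus $\delta_0$ of its first Lee-Yang zero in a pairing source. For $|\mu_\uparrow-\mu_\downarrow|<2\delta_0$ the partition function has no complex zeros. Below any fixed fraction of this threshold we compute it in randomised polynomial time, at every attractive coupling including unitarity. If the threshold is enlarged by any fixed factor, the problem on general graphs becomes NP-hard. Wherever the pair correlations of the balanced gas decay exponentially, the accessible imbalance is independent of the volume and the imbalanced gas is provably normal. In the presence of a pairing source we obtain a volume-independent range at every temperature.

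## 1 Introduction

Monte Carlo sampling is one of the few systematic approaches to fermions at strong coupling. Its reach depends on whether the sampled weights are positive and on how quickly the Markov chain equilibrates. The two-component Fermi gas at unitarity illustrates both issues. With equal chemical potentials it has a positive diagrammatic expansion, but positivity is lost once the chemical potentials differ.

The Diagrammatic Determinant Monte Carlo (DDMC) algorithm [1] was developed for the balanced gas. Goulko and Wingate [2] reduced its autocorrelations and extended it to the imbalanced gas by sign quenching. They later determined the critical temperature for $\Delta\mu\lesssim0.2E_F$ [3]. Imaginary imbalance [4] and complex Langevin dynamics [5] have also been applied. None of these methods comes with a polynomial bound on its cost. The complexity bounds known to us that allow an imbalance rest on convergent expansions [6], for instance at high temperature [7] or weak coupling [8].

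More is now known in the balanced case. Rayudu, Misawa, Zhao and Takahashi proved a Lee-Yang theorem for interacting fermions [9]. Building on work of Chen and Liu [10], Rayudu, Takahashi, Parekh and Zhao gave a polynomial-time worm algorithm for any attractive coupling [11]. It requires Kramers symmetry, which an imbalance breaks.

Here we extend polynomial-time computation to the imbalanced gas, up to a threshold that is sharp on general graphs. After defining the model and discussing its Lee-Yang zeros, we derive a zero-free region for the imbalanced gas and turn it into an algorithm. We then show that larger imbalances are intractable and collect the results.

## 2 Fermi-Hubbard model with imbalance

On a set of $n$ sites let $P_x=c_{x\downarrow}c_{x\uparrow}$ and

$$
\begin{aligned}
H(h,\Delta)={}&\sum_{x,y,\sigma}K_{xy}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_xP^\dagger_xP_x\\
&-h\sum_{x,y}B_{xy}\big(c^\dagger_{x\uparrow}c_{y\uparrow}-c^\dagger_{x\downarrow}c_{y\downarrow}\big)-\Delta\sum_x(P_x^\dagger+P_x).
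\end{aligned}\tag{1}
$$

The matrices $K$ and $B$ are real and symmetric, the operator norm of $B$ is at most 1, and $U\le0$. The partition function $Z(h,\Delta)=\mathrm{Tr}\,e^{-\beta H(h,\Delta)}$ is entire in both arguments and even in the pairing source $\Delta$.

The model of [2] has $n=L^3$ sites on a periodic cubic lattice, with $B=1$, $h=(\mu_\uparrow-\mu_\downarrow)/2$ and $\Delta=0$. The eigenvalues of $K$ are $2\sum_j(1-\cos k_j)-\mu$, where $\mu$ is the mean chemical potential, and unitarity is reached at $U=-7.914$. Other choices of $B$ describe unequal masses or spin-dependent traps.

For real $h$ and $\Delta=0$ the pair correlation function is

$$
G_2(x,y;\tau)=\frac1Z\mathrm{Tr}\big[e^{-(\beta-\tau)H}P_xe^{-\tau H}P_y^\dagger\big],\qquad 0<\tau<\beta .
$$

The transition is located in [2] from the crossings of

$$
R(L,T)=L^{1+\eta}(\beta L^3)^{-2}\,\beta\sum_{x,y}\int_0^\beta d\tau\,G_2(x,y;\tau),\qquad \eta\approx0.038 .
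$$

At $h=0$ the function $G_2$ is non-negative and symmetric in $x,y$. We will use two quantities of the *balanced* gas,

$$
\delta_0=\inf\{|\Delta|:\ Z(0,\Delta)=0\},\qquad
\Lambda=\max_x\sum_y\int_0^\beta d\tau\,\sqrt{G_2(x,y;\tau)}\,\Big|_{h=0}. \tag{2}
$$

In DDMC a configuration of $p$ vertices has weight $(-U)^p\det\mathbf A^\uparrow\det\mathbf A^\downarrow$, where $\mathbf A^\sigma$ is the matrix of free propagators. Sign quenching samples the modulus of this weight and divides by the average sign.

This average can be exponentially small even for $|h|\ll\delta_0$. Take $U<0$ and three sites with $K_{xx}=-\mu$, $K_{13}=K_{23}=-1$ and a small $K_{12}>0$. Then $(e^{-\tau K})_{12}$ is negative for small $\tau$ and positive near $\tau=\beta$. For vertices at $(1,\tau)$ and $(2,0)$, $\det\mathbf A^\sigma$ is a positive multiple of a cubic polynomial in the fugacity. For small $\tau$ its lowest coefficient, proportional to $(e^{-\tau K})_{12}(e^{-(\beta-\tau)K})_{21}$, is negative, and its highest is positive. It therefore changes sign at some $\mu$, and at this $\mu$ the average sign is below 1 for all small $h\ne0$. On disjoint copies of the cluster the average sign decays exponentially in $n$, whereas $\delta_0$ stays fixed.

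## 3 Lee-Yang zeros

Introduce the $2n$-component field $\psi=(c_\uparrow,c^\dagger_\downarrow)$ and the matrices

$$
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \hat B=\begin{pmatrix}0&B\\B&0\end{pmatrix}.
$$

For any complex $2n\times2n$ matrix $X$ define

$$
\mathcal Z(X)=\mathrm{Tr}\exp\big[-\beta\big(H(0,0)-\psi^\dagger JX\psi\big)\big],\qquad\text{so that}\quad Z(h,\Delta)=e^{-\beta h\,\mathrm{tr}B}\mathcal Z(\Delta+h\hat B). \tag{3}
$$

Up to a constant, the quadratic part of this Hamiltonian is $\psi^\dagger\mathsf h(X)\psi$ with $\mathsf h(X)=\mathrm{diag}(K,-K)-JX$. Writing $\mathrm{Re}\,X=(X+X^\dagger)/2$, we have

$$
J\mathsf h(X)+\mathsf h(X)^\dagger J=-2\,\mathrm{Re}\,X. \tag{4}
$$

We start from a version of the Lee-Yang theorem of [9]. Since we need time-dependent sources and complex $X$, we give a proof. It combines the contraction semigroups used by Wei [12] with the lemma of Lieb and Sokal [13].

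Divide imaginary time into $M$ steps of length $a=\beta/M$ and put $\lambda=a|U|$. Let $\Gamma$ denote second quantisation with respect to $\psi$. It is multiplicative and obeys $\Gamma(e^Y)=e^{\psi^\dagger Y\psi}$ and $\mathrm{Tr}\,\Gamma(V)=\det(1+V)$. Define

$$
W_x(u,v)=(1+uP_x^\dagger)(1+vP_x)+\lambda P_x^\dagger P_x,\qquad
F_V(\mathbf u,\mathbf v)=\mathrm{Tr}\prod_{k=1}^M\Big[\Gamma(V)\prod_xW_x(u_{kx},v_{kx})\Big].
$$

The polynomial $F_V$ is multi-affine, meaning that it has degree at most one in each variable.

**Lemma 1.** *If $V^\dagger JV\ge J$, then $F_V\neq0$ whenever all its variables have positive real part. If $V^\dagger JV\le J$, the same holds for negative real parts.*

*Proof.* Consider the first case and let $\lambda=0$. The operator $1+uP^\dagger_x$ is the second quantisation of $\xi_{1x}\mapsto\xi_{1x}+u\xi_{2x}$. This map raises $\xi^\dagger J\xi$ by $2\,\mathrm{Re}\,u\,|\xi_{2x}|^2$. Likewise $1+vP_x$ corresponds to $\xi_{2x}\mapsto\xi_{2x}+v\xi_{1x}$, which raises it by $2\,\mathrm{Re}\,v\,|\xi_{1x}|^2$. The matrix $V$ does not lower it.

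If $F_V=0$, the product of all these maps sends some $\xi\ne0$ to $-\xi$. The form $\xi^\dagger J\xi$ then returns to its initial value, so none of the maps raises it. The maps in the first time step must therefore leave $\xi$ fixed, and they force all its components to vanish. This is a contradiction.

The interaction is restored by applying $1+\lambda\partial_u\partial_v$ to each pair $(u_{kx},v_{kx})$ in turn. Fix the other variables, call the resulting function $f(u,v)$, and suppose that it has no zeros for $\mathrm{Re}\,u,\mathrm{Re}\,v>0$. If $f_{uv}=\partial_u\partial_vf$ vanishes, nothing changes. Otherwise $\partial_vf=f_{uv}(u+b)$ for some $b$. This is the limit of $f/v$ as $v\to+\infty$, so $\mathrm{Re}\,b\ge0$ by Hurwitz's theorem. Hence

$$
f(u,v)+\lambda f_{uv}=f\big(u,\,v+\lambda/(u+b)\big)\ne0 .
$$

In the second case the form decreases instead, and $\partial_u\partial_v$ is unchanged under $(u,v)\to(-u,-v)$. ∎

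By (4), the lemma applies to $V=e^{-a\mathsf h(X)}$ whenever $\mathrm{Re}\,X$ is semidefinite. Let all variables tend to zero and then let $M\to\infty$. By the Lie product formula the limit is a constant multiple of $\mathcal Z(X)$, locally uniformly in $X$. Since $\mathcal Z(\pm1)>0$, Hurwitz's theorem gives

$$
\mathcal Z(X)\ne0\qquad\text{if }\ \mathrm{Re}\,X>0\ \text{ or }\ \mathrm{Re}\,X<0. \tag{5}
$$

We also need to relate $\delta_0$ to the pair correlations. For the Ising model, a gap in the Lee-Yang zeros above $T_c$ is known from other methods [14]. Here an elementary analogue of Gershgorin's bound suffices. Recall that a polynomial is called stable if it has no zeros with all variables in the open upper half-plane.

**Lemma 2.** *Let $p(z)=1-\sum_{i<j}w_{ij}z_iz_j+O(z^3)$ be real, multi-affine and stable. Put $w_{ji}=w_{ij}$ and $s=\max_i\sum_{j\ne i}\sqrt{w_{ij}}$. If $p$ has a zero with all coordinates in $[0,t]$, then $ts\ge1$.*

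*Proof.* Setting variables to zero preserves stability, by Hurwitz's theorem and $p(0)=1$. In particular $1-w_{ij}z_iz_j$ is stable, so $w_{ij}\ge0$.

Choose a zero $z^*$ in the cube with the fewest non-zero coordinates, and discard the other variables. Choose $i$ to maximise $|\partial_ip(z^*)|$. Write $p=p_0\,(1-z_i\omega)$, where the polynomial $p_0$ and the rational function $\omega$ do not depend on $z_i$. Minimality gives $p_0(z^*)\ne0$, and therefore

$$
\omega(0)=0,\quad\partial_j\omega(0)=w_{ij},\quad\omega(z^*)=\frac1{z_i^*},\quad
|\partial_j\omega(z^*)|=\frac{|\partial_jp(z^*)|}{z_i^{*2}|\partial_ip(z^*)|}\le\frac1{z_i^{*2}} .
$$

When all other variables lie in the upper half-plane we have $\mathrm{Im}\,\omega\ge0$. Otherwise $z_i=1/\omega$ would contradict stability.

For $\rho_j>0$ substitute $z_j=z_j^*\rho_j\zeta/(1+(\rho_j-1)\zeta)$ into $\omega$. These maps preserve the upper half-plane. The result $\varphi(\zeta)$ is thus a real rational function with $\mathrm{Im}\,\varphi\ge0$ there, and it is regular at $0$ and $1$. Such a function has the form $b_0+b_1\zeta+\sum_kr_k/(\zeta_k-\zeta)$, with real $\zeta_k$ and $b_1,r_k\ge0$. The Cauchy-Schwarz inequality gives Loewner's bound $(\varphi(1)-\varphi(0))^2\le\varphi'(0)\varphi'(1)$. Hence

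$$
1\le t^2\Big(\sum_{j\ne i}w_{ij}\rho_j\Big)\Big(\sum_{j\ne i}\rho_j^{-1}\Big).
$$

Take $\rho_j=(w_{ij}+\epsilon)^{-1/2}$ and let $\epsilon\to0$. ∎

We apply this to $p(z)=F_V(iz)/F_V(0)$ with $V=e^{-a\mathsf h(0)}$, for which $F_V(0)>0$. By particle number conservation, each monomial contains equally many $u$'s and $v$'s. So $p$ is real and even, and it is stable by Lemma 1.

As $M\to\infty$, the $w_{ij}$ that link a $u$ and a $v$ in different time steps approach the corresponding values of $G_2$ uniformly. Those within one time step stay bounded, and all others vanish. Thus $as\to\Lambda$. The zeros of $\Delta\mapsto F_V(a\Delta,\dots,a\Delta)$ are imaginary by Lemma 1 and have modulus at least $1/(as)$ by Lemma 2. This function converges locally uniformly to a multiple of $Z(0,\Delta)$, so

$$
\delta_0\ge1/\Lambda. \tag{6}
$$

## 4 Imbalanced Fermi gas

For a real imbalance without a source, the matrix $X=h\hat B$ is indefinite and (5) gives no information. We now show that no perturbation $X$ can produce a zero at a smaller norm than a uniform imaginary pairing source does. More generally, for every real $D$,

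$$
\mathcal Z(X)\ne0\qquad\text{if }\ \|X-D\|^2<D^2+\delta_0^2. \tag{7}
$$

The proof uses analytic discs, in the spirit of the edge-of-the-wedge theorem. For real stable polynomials in scalar variables, the analogous passage from an interval to a polydisc is known; see for instance [15].

Fix $0<\delta<\delta_0$. For a complex matrix $Y$ with $\|Y\|<1$ define

$$
X_Y(\zeta)=i\delta\,(\zeta+Y)(1+\zeta Y)^{-1},\qquad|\zeta|\le1 .
$$

On the unit circle $(1+\zeta Y)^\dagger(\zeta+Y)=\zeta+Y+Y^\dagger+\bar\zeta\,Y^\dagger Y$. It follows that

$$
(1+\zeta Y)^\dagger\,\mathrm{Re}\,X_Y(\zeta)\,(1+\zeta Y)=-\delta\,\mathrm{Im}\,\zeta\;(1-Y^\dagger Y).
$$

So $\mathrm{Re}\,X_Y(\zeta)$ is definite for $\zeta\ne\pm1$, and (5) applies. At the two remaining points $X_Y(\pm1)=\pm i\delta$, where $\mathcal Z\ne0$ because $\delta<\delta_0$.

Hence $\mathcal Z(X_Y(\zeta))$ never vanishes on the unit circle. By the argument principle, the number of its zeros inside the circle stays constant as $Y$ is scaled to zero. At $Y=0$ the function is $Z(0,i\delta\zeta)$, which has no zeros there. We conclude that $\mathcal Z(X_Y(\zeta))\ne0$ for all $\|Y\|<1$ and $|\zeta|\le1$.

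It remains to see that these discs cover the ball in (7). Let $\|X-D\|^2<D^2+\delta^2$ and choose $y\in(-1,1)$ with $D=2\delta y/(1-y^2)$. Then

$$
(\delta+yX)^\dagger(\delta+yX)-(X-\delta y)^\dagger(X-\delta y)=(1-y^2)\big[\delta^2+D^2-(X-D)^\dagger(X-D)\big]>0 .
$$

So $\delta+yX$ is invertible, and $Y=-i(X-\delta y)(\delta+yX)^{-1}$ has norm below 1. Substitution gives $X_Y(-iy)=X$. Letting $\delta\to\delta_0$ proves (7).

Now take $X=\Delta+h\hat B$ and $D=\mathrm{Re}\,\Delta$. If $\Delta$ is real, then $\|X-D\|\le|h|$. If $h$ is real, then $\|X-D\|^2\le h^2+(\mathrm{Im}\,\Delta)^2$. Therefore

$$
Z(h,\Delta)\ne0\quad\text{for real }\Delta\text{ and complex }h\text{ with }\ |h|^2<\Delta^2+\delta_0^2, \tag{8}
$$

$$
Z(h,\Delta)\ne0\quad\text{for real }h\text{ and complex }\Delta\text{ with }\ \mathrm{Re}(\Delta^2)>h^2-\delta_0^2. \tag{9}
$$

## 5 Modified algorithm

Fix $0<\kappa<1$ and suppose that $h$ is real, $\Delta\ge0$ and $h^2\le\kappa^2(\Delta^2+\delta_0^2)$. Our aim is to compute $\ln Z(h,\Delta)$ to within $\varepsilon\in(0,1)$. Put $Q=n(\|K\|+|U|+|h|+\Delta)$. In this section "polynomial" means polynomial in $\beta Q$, $1/\varepsilon$ and the length of the rational input, and implied constants may depend on $\kappa$.

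We replace the division by the average sign with three steps.

- **Sampling:** estimate the partition function at several imaginary imbalances and auxiliary sources $\Delta'\ge2|h|$. All weights are non-negative.
- **Extrapolation in the imbalance:** for each $\Delta'$, continue the logarithm to the real value $h$.
- **Extrapolation in the source:** continue in $\Delta'^2$ down to $\Delta^2$, which is justified by (9).

We may assume $\beta n|h|>\varepsilon/2$. Otherwise setting $h=0$ changes $\ln Z$ by at most $\varepsilon/2$, and the sampling step at zero imbalance and $\Delta'=\Delta$ suffices.

The use of a zero-free region to approximate $\ln Z$ by a polynomial of logarithmic degree is due to Barvinok, and it has been applied to quantum systems [16]. We need a form that tolerates statistical errors.

**Lemma 3.** *Let $\phi$ be analytic for $|w|<1$, with $\mathrm{Re}(\phi-\phi(0))\le A$ and $A\ge1$. Let $|w_*|\le q<1$ and $r=(1-q)/4$. Suppose that $\phi$ is known to within $\varepsilon'$ at the nodes $w_j=rj/N$, $0\le j\le N$. Then polynomial interpolation gives $\phi(w_*)$ with error at most*

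$$
Ar^{-2}e^{-rN}+(2e/r)^N\varepsilon'. \tag{10}
$$

*Proof.* The Borel-Carathéodory inequality gives $|\phi-\phi(0)|\le2A/r$ for $|w|\le1-r$. On the circle $|w|=1-r$ we have $|w-w_*|\ge3r$ and

$$
\frac{|w_*-w_j|}{|w-w_j|}\le\frac{1-3r}{1-2r}\le e^{-r}.
$$

Hermite's contour integral for the interpolation remainder now gives the first term. Since $|w_*-w_j|\le1$, the moduli of the Lagrange weights sum to at most $(N/r)^N\sum_j1/(j!(N-j)!)\le(2e/r)^N$. This gives the second term. ∎

For fixed $q$, an accuracy $\varepsilon$ thus requires only $N=O(\ln(2A/\varepsilon))$ and $\varepsilon'=(\varepsilon/2A)^{O(1)}$.

### Discretisation

Let $H_0(h')$ be the Hamiltonian (1) at imbalance $h'$ with $U=\Delta=0$. With $\alpha=a\Delta'$ define

$$
Z_M(h',\Delta')=\mathrm{Tr}\Big[e^{-aH_0(h')}\prod_xW_x(\alpha,\alpha)\Big]^M .
$$

All values of $h'$ and $\Delta'$ used below are $O(|h|+\Delta)$, and $aQ$ will be small.

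For real arguments the $W_x$ are commuting positive operators. The symmetrised time step $e^{-aH_0/2}\prod_xW_x\,e^{-aH_0/2}$ is then positive and equals $1-aH+O(a^2Q^2)$. It can therefore be written as $e^{-aH'}$, with $H'$ Hermitian and $\|H'-H\|=O(aQ^2)$. Hence, for real arguments,

$$
|\ln Z_M-\ln Z|=O(\beta^2Q^2/M). \tag{11}
$$

We will not need this comparison at complex arguments.

Both $|Z|$ and $|Z_M|$ are at most $4^ne^{O(\beta Q)}$, and at real arguments they are at least $4^ne^{-O(\beta Q)}$. We may thus take $A=O(1+\beta Q)$ in both extrapolations.

### Sampling

We use the following theorem of Chen and Liu [10] on log-concave subset convolution.

> Let $g_1,g_2$ be multi-affine polynomials in the same $m$ variables, with non-negative coefficients, both log-concave on the positive orthant. Suppose that their coefficients can be evaluated and that a non-zero coefficient of each is known. Suppose also that a bound $\mathcal R$ on the ratios of non-zero coefficients is given. Then the coefficient of the product of all $m$ variables in $g_1g_2$ can be estimated to relative error $\varepsilon$, with probability at least $3/4$. The number of arithmetic operations and evaluations is polynomial in $m$, $\ln\mathcal R$ and $1/\varepsilon$.

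Our reduction to it follows the balanced construction of [11].

At $h'=i\theta$ with real $\theta$, the free step acts on the two spin components by $E=e^{-a(K-i\theta B)}$ and its complex conjugate. Let $z_0=\det(1+E^M)$, assumed non-zero for the moment. Let $G$ be the matrix of free time-ordered spin-up propagators between the $nM$ spacetime points.

Expand each $W_x(\alpha,\alpha)=1+\alpha P_x^\dagger+\alpha P_x+(\alpha^2+\lambda)P_x^\dagger P_x$. Denote by $S$ and $S'$ the sets of points that carry a $P^\dagger$ and a $P$ respectively. Wick's theorem gives one determinant for each spin, and the two are complex conjugates. Thus

$$
Z_M(i\theta,\Delta')=|z_0|^2\sum_{|S|=|S'|}|\det G_{S'S}|^2\,\alpha^{|S\triangle S'|}(\alpha^2+\lambda)^{|S\cap S'|}. \tag{12}
$$

These are DDMC configurations with an arbitrary number of worm vertices.

Assign two variables $\xi_l,\zeta_l$ to each point and put

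$$
g_1=\det\big(\mathrm{diag}\,\zeta+G\,\mathrm{diag}\,\xi\;G^\dagger\big)=\sum_{|S|=|S'|}|\det G_{S'S}|^2\prod_{l\in S}\xi_l\prod_{l\notin S'}\zeta_l,
$$

$$
g_2=\prod_l\big[\alpha+\xi_l+(\alpha^2+\lambda)\zeta_l+\alpha\xi_l\zeta_l\big].
$$

The expansion of $g_1$ is the Cauchy-Binet formula. The sum in (12) is the coefficient of $\prod_l\xi_l\zeta_l$ in $g_1g_2$.

For $\alpha=0$ each factor of $g_2$ is linear. For $\alpha>0$ it equals

$$
\frac1\alpha\det\begin{pmatrix}\alpha\xi_l+\alpha^2+\lambda&\sqrt\lambda\\ \sqrt\lambda&\alpha\zeta_l+1\end{pmatrix}.
$$

Since $\ln\det$ is concave on positive definite matrices, $g_1$ and $g_2$ are both log-concave. The coefficients of $\prod_l\zeta_l$ in $g_1$ and of $\prod_l\xi_l$ in $g_2$ equal 1.

Finally, round $E$ and $\alpha$ to polynomially many binary digits. The derivatives of $Z_M$ with respect to them are at most $e^{\mathrm{poly}}$. At the nodes used below, $Z_M\ge e^{-\mathrm{poly}}$ by the Borel-Carathéodory bound in Lemma 3. The relative rounding error is therefore negligible. We can also arrange $z_0\ne0$ by rescaling $E$ with one of $n+1$ rational numbers exponentially close to 1, because $\det(1+t^ME^M)$ has at most $n$ positive roots $t$.

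All coefficients are now computable rationals of polynomial length, so $\ln\mathcal R$ is polynomial. For polynomial $M$ we obtain $\ln Z_M(i\theta,\Delta')$ to any inverse polynomial accuracy in polynomial time.

### Extrapolation in the imbalance

Let $\Delta'\ge2|h|$ and $|h'|<\frac32|h|$. We have $W_x(\alpha,\alpha)=(1+\alpha P^\dagger_x)W_x(0,0)(1+\alpha P_x)$. By cyclicity of the trace, $Z_M$ is thus a non-zero multiple of $F_V(0,0)$, where

$$
\Gamma(V)\propto\prod_x(1+\alpha P_x)\;e^{-aH_0(h')}\prod_x(1+\alpha P_x^\dagger),\qquad V=1-a\,\mathsf h(\Delta'+h'\hat B)+O(a^2Q^2).
$$

Equation (4) gives $V^\dagger JV-J\ge a|h|-O(a^2Q^2)$. This is non-negative once $M$ exceeds a constant times $\beta Q^2/|h|$, which is polynomial because $\beta n|h|>\varepsilon/2$. Lemma 1 and Hurwitz's theorem then show that $Z_M(h',\Delta')$, being positive at $h'=0$, has no zeros in this disc.

Apply Lemma 3 to $\phi(w)=\ln Z_M(\frac32ihw,\Delta')$ with $w_*=-\frac23i$. Real $w$ corresponds to imaginary imbalance. There $Z_M$ is real and non-zero, hence positive, so $\phi$ is the real logarithm provided by the sampling step. Together with (11), this yields $\ln Z(h,\Delta')$ to any inverse polynomial accuracy in polynomial time.

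### Extrapolation in the source

Since $Z$ is even in the source, it is entire in $\Delta'^2$. Set

$$
\Delta'^2=\Delta^2+4h^2+(3+\kappa^{-2})h^2w .
$$

For $|w|<1$ we have $\mathrm{Re}(\Delta'^2)>\Delta^2+h^2-h^2/\kappa^2\ge h^2-\delta_0^2$. By (9), $\phi(w)=\ln Z(h,\Delta')$ is analytic in the unit disc. At the nodes $\Delta'\ge2|h|$, so the previous step supplies the data. The required value $\Delta'=\Delta$ lies at $w_*=-4/(3+\kappa^{-2})$, whose modulus is a constant below 1. Lemma 3 now returns $\ln Z(h,\Delta)$ to within $\varepsilon$.

The accuracies are chosen in reverse order. The last step fixes the accuracy needed in the second, which in turn fixes $M$ and the sampling accuracy. By (10) and (11) the cost remains polynomial. Taking medians of repeated runs makes all sampling estimates correct simultaneously with probability at least $3/4$. The value of $\delta_0$ is never used by the algorithm.

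## 6 Larger imbalances

We now show that $\kappa<1$ cannot be replaced by any $\kappa>1$. We reduce from the maximum cut problem on cubic graphs, which is NP-hard [17].

Given a cubic graph with vertex set $\mathcal V$, assign ten sites to each vertex $v$. These are $v$ itself and three sites $ve$, $ve+$, $ve-$ for each incident edge $e$. For a small fixed rational $\gamma>0$ define the orthonormal vectors

$$
d_v=\frac{|v\rangle+\gamma\sum_{e\ni v}(|ve+\rangle-|ve-\rangle)}{\sqrt{1+6\gamma^2}},\qquad
f_{ve}=\frac{|ve\rangle+\gamma|ve+\rangle+\gamma|ve-\rangle}{\sqrt{1+2\gamma^2}} .
$$

Let $\Pi_d$ and $\Pi_f$ project onto their spans and let $\Pi_r=1-\Pi_d-\Pi_f$. The numbers $j=\sum_xd_v(x)^2f_{ve}(x)^2>0$ and $k=\sum_xd_v(x)^4$ depend only on $\gamma$.

Choose $B=1$, $h=1$, $\Delta=0$, $U=-n^{-10}$, $\beta=n^{12}$ and

$$
K=-\Pi_d+\Pi_f+2\Pi_r+|U|\Big[\big(k+\tfrac32j\big)\Pi_d+j\sum_{e=uv}\big(f_{ue}f_{ve}^T+f_{ve}f_{ue}^T\big)\Big].
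$$

This matrix is rational, and its hopping graph has bounded degree. The terms of $H$ proportional to $|U|$ have total norm $O(n|U|)$.

First consider the ground state energy $E_0$. At $U=0$, the spin-up orbitals of type $d,f,r$ have energies $-2,0,1$, and the spin-down orbitals have energies $0,2,3$. The ground space therefore has gap 1. It is labelled by the spin-down occupations $n_v$ of $d_v$ and the spin-up occupations $b_{ve}^\dagger b_{ve}$ of $f_{ve}$.

Each site meets at most one $d$ and one $f$ orbital. The interaction therefore projects to $U\big(k\sum_vn_v+j\sum_{v,e\ni v}n_vb^\dagger_{ve}b_{ve}\big)$. The full perturbation projects to $|U|$ times

$$
k|\mathcal V|+j\sum_{e=uv}\Big[\tfrac12(n_u+n_v)-n_ub^\dagger_{ue}b_{ue}-n_vb^\dagger_{ve}b_{ve}+b^\dagger_{ue}b_{ve}+b^\dagger_{ve}b_{ue}\Big].
$$

For fixed $n_v$ the edges decouple. The lowest eigenvalue of a bracket is $-1$ if $n_u=n_v$ and $-\sqrt5/2$ otherwise. Degenerate perturbation theory gives

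$$
E_0=-2|\mathcal V|+|U|\Big[\big(k-\tfrac32j\big)|\mathcal V|-j\big(\tfrac{\sqrt5}2-1\big)\,\mathrm{MaxCut}\Big]+O(n^2U^2).
$$

An approximation of $Z$ within a factor $2^n$ determines $E_0$ up to $O(n/\beta)$. Both errors are $o(|U|)$, so for large $n$ the approximation determines the maximum cut.

It remains to bound $\Lambda$, so we set $h=0$. At $U=0$ the ground state is unique and has gap 1. For large $n$ the perturbed ground state $\Omega$ has gap at least $1/2$ and differs from it by $O(n|U|)$. Shift both ground state energies to zero. For $\tau\le\beta/2$,

$$
G_2(x,y;\tau)=\langle\Omega|P_xe^{-\tau H}P_y^\dagger|\Omega\rangle+O(4^ne^{-\beta/4}).
$$

The first term is at most $e^{-\tau/2}$, because $P^\dagger_y\Omega$ is orthogonal to $\Omega$. It differs by $O((1+\tau)n|U|)$ from its value at $U=0$, which is $[(e^{-\tau}\Pi_f+e^{-2\tau}\Pi_r)_{xy}]^2$. For $\tau\ge\beta/2$ the same estimates hold with $\beta-\tau$ in place of $\tau$, and the unperturbed value is $[e^{-(\beta-\tau)}(\Pi_d)_{xy}]^2$.

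Use the perturbative estimate within distance $n$ of the two endpoints and the exponential bound elsewhere. The errors contribute $O(n^3|U|^{1/2})=O(n^{-2})$ to $\Lambda$, so

$$
\Lambda\le\max_x\sum_y\big(|(\Pi_d)_{xy}|+|(\Pi_f)_{xy}|+|(\Pi_r)_{xy}|\big)+O(n^{-2})=1+O(\gamma)+O(n^{-2}).
$$

The last equality holds because the projectors consist of $10\times10$ blocks, within $O(\gamma)$ of complementary diagonal projectors. For any $\kappa>1$, a small $\gamma$ and large $n$ thus give $|h|/\delta_0\le|h|\Lambda\le\kappa$.

## 7 Results

Equations (6) and (8), together with sections 5 and 6, prove the following.

**Theorem.** *Consider the model (1) at any $U\le0$ and any temperature $T=1/\beta>0$. Let $\delta_0$ and $\Lambda$ be the quantities (2) of the balanced gas, which satisfy $\delta_0\ge1/\Lambda$.*

1. *For real $\Delta$, the function $Z(h,\Delta)$ has no zeros in the complex disc $|h|<\sqrt{\Delta^2+\delta_0^2}$.*
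2. *For each fixed $\kappa<1$, a randomised classical algorithm computes $\ln Z(h,\Delta)$ to within $\varepsilon$, with probability at least $3/4$, for all real $h,\Delta$ with $|h|\le\kappa\sqrt{\Delta^2+\delta_0^2}$. Its running time is polynomial in the input length, $\beta(\|K\|+|U|+|h|+|\Delta|)$ and $1/\varepsilon$.*
3. *For each fixed $\kappa>1$, it is NP-hard to approximate $Z(h,0)$ within a factor $2^n$ under the condition $|h|\le\kappa/\Lambda$, and hence also under $|h|\le\kappa\delta_0$. This holds for $B=1$, hopping graphs of bounded degree, bounded couplings and polynomial $\beta$.*

The radius in the first statement is attained by the free gas with $B=1$. If $k_0$ is the eigenvalue of $K$ closest to zero, then $\delta_0^2=k_0^2+\pi^2T^2$, and $Z$ vanishes at $h=\sqrt{k_0^2+\Delta^2}+i\pi T$.

For the lattice gas at unitarity, fix $\mu$ and put $\Lambda_\infty(T)=\sup_L\Lambda$. This is finite whenever the balanced $G_2$ decays exponentially in space, uniformly in $\tau$ and $L$. Such decay is expected throughout the normal phase. In the volume-independent range

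$$
|\mu_\uparrow-\mu_\downarrow|<2/\Lambda_\infty(T) \tag{13}
$$

the partition function is computable in time polynomial in $L$ and $1/\varepsilon$. By Vitali's theorem the infinite-volume pressure is also analytic in the imbalance there.

We can further exclude superfluidity in this range. For $|f_x|\le1$, add the term $-\zeta\sum_x(f_xP_x^\dagger+\bar f_xP_x)$ to $H(h,0)$, and let $\phi(\zeta)$ be the resulting change of $\ln Z$. This corresponds to $X=h\hat B+\zeta\,\mathrm{diag}(\bar f,f)$, so by (7) $\phi$ is analytic for $|\zeta|<\delta_0-|h|$. The inequality $|\mathrm{Tr}\,e^{O}|\le\mathrm{Tr}\,e^{\mathrm{Re}\,O}$ gives $\mathrm{Re}\,\phi\le\beta n|\zeta|$. Carathéodory's bound on the coefficient of $\zeta^2$ then reads

$$
\beta\sum_{x,y}\bar f_xf_y\int_0^\beta d\tau\,G_2(x,y;\tau)\le\frac{2\beta n}{\delta_0-|h|},
$$

where $G_2$ now refers to the imbalanced gas. Taking plane waves for $f$ shows that the on-site pair susceptibility is bounded at every momentum. This rules out both uniform and Fulde-Ferrell-Larkin-Ovchinnikov condensation of these pairs. For $f=1$ we find

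$$
R(L,T)\le\frac{2T\,L^{\eta-2}}{1/\Lambda_\infty(T)-|h|}\longrightarrow0\qquad(L\to\infty).
$$

The critical temperature of the imbalanced gas is therefore bounded in terms of balanced correlations alone:

$$
T_c(h)\le\sup\{T:\ |h|\Lambda_\infty(T)\ge1\}.
$$

These results have limits. The window (13) closes as the balanced correlation length diverges. At and below $T_c$ we obtain a volume-independent range only with a pairing source, for which $|h|\le\kappa\Delta$ always suffices. We therefore give no new numerical value of $T_c(h)$, and we do not claim that (13) is uniform in the continuum limit. The degree of the polynomial running time depends on $\kappa$ and has not been optimised. The hardness result concerns general graphs, so larger imbalances may still be tractable on the cubic lattice.

## References

[1] E. Burovski, N. Prokof'ev, B. Svistunov and M. Troyer, *The Fermi-Hubbard model at unitarity*, cond-mat/0605350.

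[2] O. Goulko and M. Wingate, *Monte Carlo study of a Fermi gas with infinite scattering length*, arXiv:0910.3909.

[3] O. Goulko and M. Wingate, *Thermodynamics of balanced and slightly spin-imbalanced Fermi gases at unitarity*, arXiv:1008.3348.

[4] J. Braun et al., Phys. Rev. Lett. **110** (2013) 130404.

[5] L. Rammelmüller, A. C. Loheac, J. E. Drut and J. Braun, Phys. Rev. Lett. **121** (2018) 173001.

[6] R. Rossi et al., *Polynomial complexity despite the fermionic sign*, arXiv:1703.10141.

[7] R. L. Mann and T. Helmuth, *Efficient algorithms for approximating quantum partition functions*, arXiv:2004.11568.

[8] *Convergence of the cumulant expansion and polynomial-time algorithm for weakly interacting fermions*, arXiv:2512.12010.

[9] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.

[10] X. Chen and K. Liu, *An FPRAS for counting common bases of two matroids*, arXiv:2610.06724.

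[11] C. Rayudu, J. Takahashi, O. Parekh and A. Zhao, *Efficient classical simulation of Fermi-Hubbard models with Kramers symmetry*, arXiv:2611.10039.

[12] Z.-C. Wei, *Semigroup approach to the sign problem in quantum Monte Carlo simulations*, arXiv:1712.09412.

[13] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80** (1981) 153.

[14] S. Ott, *Weak mixing and analyticity of the pressure in the Ising model*, Commun. Math. Phys. **377** (2020) 675; J. Jiang and C. M. Newman, *Thermodynamic limit of the first Lee-Yang zero*, Commun. Pure Appl. Math. (2024).

[15] *Gutzwiller projection of spin-1/2 free-fermion states: Lee-Yang zeros, defect-gas field theory, and phase classification*, arXiv:2612.24724, appendix B.

[16] A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer (2016); A. W. Harrow, S. Mehraban and M. Soleimanifar, *Classical algorithms, correlation decay, and complex zeros of partition functions of quantum many-body systems*, STOC 2020.

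[17] M. Yannakakis, *Node- and edge-deletion NP-complete problems*, STOC 1978.
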